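\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{ddef}[subsubsection]{Definition}

\newcommand{\mk}{\Bbbk}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bn}{{\boldsymbol{\nu}}}
\newcommand{\bbl}{{\bar{\boldsymbol{\lambda}}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SG}{\mathrm{S}}
\newcommand{\Sym}{\mathrm{Sym}}
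\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\oT}{\overline{T}}

\title[The exact range of Ringel duality]{The exact range of Ringel duality for Brauer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the tensor powers of a super space $V$ form a complete tilting module for the Brauer algebra of degree $r$, and so realise its Ringel dual as an orthosymplectic Schur algebra. For $\dim V=(m|2n)$ this happens if and only if $r\le\min(m+2n+1,\,m+n+mn)$. The result holds in characteristic zero and in every odd characteristic in which the algebra is quasi-hereditary. We also find the exact range for the walled Brauer, periplectic Brauer and Brauer--Clifford algebras. In the periplectic case it is $r\le n+1$, which proves a conjecture of Coulembier.
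\end{abstract}

\maketitle

\section*{Introduction}

We study Ringel duality between diagram algebras and their centralisers on tensor space. Let $V$ be a super space of dimension $(m|2n)$ with an even form, and put $\delta=m-2n$. Then $T^r=V^{\otimes r}\oplus V^{\otimes(r-2)}\oplus\cdots$ is a module over the algebra $\cB^{\cc}_r(\delta)$ of Brauer diagrams between these degrees. This algebra is quasi-hereditary if the characteristic is zero or exceeds $r$, and it is Morita equivalent to the Brauer algebra if $\delta\ne0$ or $r$ is odd \cite{CZ}. Coulembier \cite[Theorem~5.1.1]{Co} showed that $T^r$ is a complete tilting module when $\min(m,n)\ge r$, so that its endomorphism algebra is a Ringel dual. He proved a similar theorem for the walled Brauer algebra, a case which over $\mathbb C$ goes back to \cite{EHS}. For the periplectic Brauer algebra and $\dim V=(n|n)$, he conjectured the duality for $n\ge2r$ \cite[Conjecture~5.3.1]{Co}, and derived it from \cite{EnS} over $\mathbb C$ for $n\ge8r$. Dualities of this kind for the ordinary symplectic and orthogonal groups appear in \cite{DT}.

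Here we give necessary and sufficient conditions. The module $T^r$ is a complete tilting module precisely when
$$r\;\le\;\min(m+2n+1,\;m+n+mn).$$
Thus total dimension $r-1$ can suffice, where $3r$ was required before. The second term is the known bound for faithfulness over $\mathbb C$ \cite{Sel,Zh}. As soon as $m\ge2$ and $n\ge1$, it is the first, linear, term which decides. For the periplectic Brauer algebra the condition is $r\le n+1$, which proves the conjecture with the optimal bound. For the walled Brauer algebra and the Brauer--Clifford algebra, the range is cut out by non-linear inequalities. We know of no earlier Ringel duality theorem for the latter algebra.

As in \cite[Lemma~5.1.2]{Co}, we first reduce to a question about the algebra of diagrams without cups. Following the commutative algebra viewpoint of Sam and Snowden, see \cite{SS}, we turn this into the exactness of a Koszul complex. Its isotypic components are super analogues of the Littlewood complexes, whose homology for the complex classical groups was computed by Sam, Snowden and Weyman \cite{SSW}. Our main step is to let the first row or column of a partition have arbitrary length. This produces a short complex of free modules over a polynomial ring. Away from the origin it reduces to the complex for a smaller $V$, and the acyclicity lemma of Peskine and Szpiro \cite{PS} deals with the origin.

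Section~\ref{S1} sets up the four families and gives criteria for tensor space to be tilting and complete. Section~\ref{S2} treats the Koszul complex, and Section~\ref{S3} contains the main theorems. In Section~\ref{S4} we show that, in a smaller range, the orthosymplectic and periplectic Ringel duals are categories of representations of the super group. Appendix~\ref{App} states the general results that we use.

\subsection*{Notation}
The field $\mk$ is algebraically closed of characteristic $p\ne2$. Forms are non-degenerate and super symmetric, and $\Pi$ denotes parity shift. Symmetric and exterior powers are taken in the super sense. We identify a partition $\lambda$ with its set of boxes $\{(a,b)\mid 1\le b\le\lambda_a\}$ and write $\lambda^t$ for its transpose.

\section{Diagram algebras and tensor powers}\label{S1}

\subsection{The four cases}

\subsubsection{}
In each of the following cases a diagram category acts on tensor powers and commutes with a super group $\GG$, see \cite[\S1.3 and \S2]{Co}.
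\begin{enumerate}
\item[(O)] $V$ has dimension $(m|2n)$ and an even form. We take the Brauer category with parameter $m-2n$, and $\GG=\mathsf{OSp}(V)$.
\item[(P)] $V$ has dimension $(n|n)$ and an odd form. We take the periplectic Brauer category, and $\GG=\mathsf{Pe}(V)$.
\item[(G)] $V$ has dimension $(m|n)$. We take the oriented Brauer category with parameter $m-n$, and $\GG=\GL(V)$.
\item[(Q)] $V$ has dimension $(n|n)$ and an odd involution $q$. We take the oriented Brauer--Clifford category, in which a dot on a strand represents $q$, and $\GG=\mathsf Q(V)$.
\end{enumerate}
Put $C=\mk[q]/(q^2-1)$ in (Q) and $C=\mk$ otherwise. In (G) and (Q), let $W$ be the right $C$-module $V^*$. We allow $V=0$ in inductive arguments.

\subsubsection{}
A \emph{degree} $\bj$ is a natural number $j$ in (O) and (P), and a pair $(i,j)$ in (G) and (Q). Pairs are ordered componentwise. We put $T_\bj=V^{\otimes j}$, resp.\ $T_\bj=V^{\otimes i}\otimes W^{\otimes j}$. Fix a degree $\br=r$, resp.\ $\br=(r,s)$. \emph{We assume throughout that $p=0$ or that $p$ exceeds each entry of $\br$.} The Brauer algebra is not quasi-hereditary otherwise \cite{KX}.

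Let $J(\br)$ be the set of degrees $r-2k$, resp.\ $(r-k,s-k)$, with $k\ge0$. Let $B$ be the algebra of all morphisms between objects with degree in $J(\br)$, and let $B_\br$ be the endomorphism algebra of the object of degree $\br$. We set
$$T^\br=\bigoplus_{\bj\in J(\br)}T_\bj\qquad\text{and}\qquad\cS_\br(V)=\uEnd_{B_\br}(T_\br).$$
In the first three cases, $B$ is the algebra $\cB_r^\cc(\delta)$, $\mathcal A_r^\cc$ or $\cB^\cc_{r,s}(\delta)$ of \cite{Co}, and $\cS_\br(V)$ is the Schur algebra defined there. We regard $T^\br$ as an ungraded $B$-module. Super centralisers and ordinary centralisers are isomorphic algebras: multiply the odd elements by $\sqrt{-1}$ times the parity operator.

\begin{lemma}\label{res}
If $V\ne0$, restriction gives an isomorphism $\uEnd_B(T^\br)\simeq\cS_\br(V)$.
\end{lemma}
\begin{proof}
We use ordinary centralisers. Choose an injection $\iota_\bj:T_\bj\to T_\br$ made of cups and a surjection $\pi_\bj:T_\br\to T_\bj$ made of caps. Any $\phi\in\End_{B_\br}(T_\br)$ commutes with $\iota_\bj\pi_\bj$. Hence there is a unique $\phi_\bj$ with $\phi_\bj\pi_\bj=\pi_\bj\phi$, and it satisfies $\iota_\bj\phi_\bj=\phi\iota_\bj$. For a diagram $x:\bi\to\bj$ we find $\iota_\bj\phi_\bj x\pi_\bi=\phi\iota_\bj x\pi_\bi=\iota_\bj x\pi_\bi\phi=\iota_\bj x\phi_\bi\pi_\bi$. So the $\phi_\bj$ form the unique $B$-linear extension of $\phi$.
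\end{proof}

In (O) and (P), taking adjoints for the bilinear form on $V^{\otimes r}$ preserves the image of $B_r$. In these cases we therefore have $\cS_r(V)\simeq\cS_r(V)^{\op}$.

\subsubsection{}\label{tri}
Let $\cR$, resp.\ $\cR'$, be the subalgebra of $B$ spanned by the diagrams without cups, resp.\ without caps. Their intersection is $\cH=\prod_\bj\cH_\bj$. Here $\cH_\bj$ is the group algebra of $\SG_j$ or of $\SG_i\times\SG_j$, except in (Q), where it is the crossed product of the latter group with a Clifford algebra. Thus $\cH$ is semisimple.

The diagram bases \cite{LZ,KT,BCK} show that multiplication $\cR'\otimes_\cH\cR\to B$ is bijective. They also show that $1_\bi\cR1_\bj$ and $1_\bj\cR'1_\bi$ are free over $\cH_\bi$. Their common rank $\kappa(\bj,\bi)$ counts the sets of disjoint caps on $\bj$ which leave $\bi$ strands free. In (Q), each cap may carry a dot.

The ideals $\sum_{\bi\le\bj}B1_\bi B$ have successive quotients $\cR'1_\bj\otimes_{\cH_\bj}1_\bj\cR$, so they form a heredity chain. Hence $B$ is quasi-hereditary, see also \cite{CZ,SS}. For a simple $\cH$-module $S$, on which caps or cups act as zero, the standard and costandard modules are
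$$\Delta(S)=B\otimes_\cR S\qquad\text{and}\qquad\nabla(S)=\Hom_{\cR'}(B,S).$$

\subsection{Labels and moves}

\subsubsection{}
A \emph{label} $\bl$ is a partition $\lambda$ in (O) and (P), a pair of partitions $(\lambda,\mu)$ in (G), and a pair of strict partitions in (Q). Its degree is $|\lambda|$, resp.\ $(|\lambda|,|\mu|)$. All labels are assumed to have degree at most $\br$. The labels of degree $\bj$ classify the simple $\cH_\bj$-super modules up to parity. We give the dual right module the same label. We write $M^\bl$ for an isotypic component, and say that $\bl$ \emph{occurs} in $M$ if $M^\bl\ne0$. The induction product is denoted by $M\circ N$.

Let $E$ be a variable super space in (O) and (P), and a pair $(E^+,E^-)$ of a left and a right $C$-super module in (G) and (Q). We use Schur--Weyl--Sergeev duality to identify a right $\cH_\bj$-super module $M$ with the polynomial functor $E\mapsto M\otimes_{\cH_\bj}E^{\otimes\bj}$. The module is recovered as the multilinear part of the value on $\mk^j$, resp.\ $(C^i,C^j)$. Induction products correspond to tensor products of functors.

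\subsubsection{}\label{moves}
A \emph{line} is a simple $C$-super module $L$. It determines a \emph{move} on labels. If $L$ is $\mk^{1|0}$, or if we are in (Q), the move deletes the first row of $\lambda$. If $L$ is $\mk^{0|1}$, it deletes the first column. We write $\bbl$ for the resulting label and $h$ for the number of deleted boxes. In (G) and (Q) there are also moves on $\mu$. They are obtained by exchanging $(V,\lambda,E^+)$ with $(W,\mu,E^-)$, so we only give proofs for moves on $\lambda$. For these moves, $L\oplus E$ means $(L\oplus E^+,E^-)$.

By the assumption on $p$, the branching and Pieri rules are those over $\mathbb C$, see \cite[I.5 and III.8]{Mac} and \cite[Chapter~3]{CW}. We need the following consequences.
\begin{enumerate}
\item[(R1)] The restriction to $\cH_\bi$ of a simple module with label $\bl$ contains exactly the labels $\bn\subset\bl$ of degree $\bi$. So if $\bl$ occurs in $M\circ N$, then some $\bn\subset\bl$ occurs in $N$.
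\item[(R2)] The label $\bl$ occurs in $L^{\otimes h}\circ N$ if and only if $\bbl$ occurs in $N$. It does not occur in $L^{\otimes h'}\circ N$ for $h'>h$. By reciprocity, if $\bl$ occurs in a functor $M$, then $\bbl$ occurs in $E'\mapsto M(L\oplus E')$.
\end{enumerate}

A move is \emph{available} if $V$ contains a copy of $L$, which in (O) and (P) must be isotropic. In (O) and (P) we then write $V=L\oplus V'\oplus L^\vee$, where $L^\vee$ is an isotropic line paired with $L$ and $V'=(L\oplus L^\vee)^\perp$. In (G) and (Q) we choose dual decompositions $V=L\oplus V'$ and $W=L^\vee\oplus W'$ of $C$-modules. The space $V'$ belongs to the same case as $V$.

\subsection{Traceless tensors}

\subsubsection{}
Let $T^\circ_\bj\subset T_\bj$ be the joint kernel of all caps, and let $\oT_\bj$ be the quotient of $T_\bj$ by the images of all cups. We call a label \emph{visible} if it occurs in the image of the canonical map $\theta_\bj:T^\circ_\bj\to\oT_\bj$. We drop the index $\bj$ when a label determines it.

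\begin{lemma}\label{crit}
\begin{enumerate}
\item[(i)] The $B$-module $T^\br$ is tilting if and only if
\begin{equation}\label{count}
\dim T_\bj=\sum_{\bi\in J(\bj)}\kappa(\bj,\bi)\dim T_\bi^\circ\qquad\text{for all }\bj\in J(\br),
\end{equation}
where $\dim$ denotes total dimension.
\item[(ii)] If $T^\br$ is tilting, it is complete if and only if all labels with degree in $J(\br)$ are visible.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $T=T^\br$. Since $B$ is projective as a right $\cR$-module, $\Ext^1_B(\Delta(S),T)=\Ext^1_\cR(S,T)$. By \ref{Ringel}, $T$ has a $\nabla$-flag if and only if the right $\cR$-module $T^*$ is projective. Its projective cover is $(\bigoplus_\bi T^\circ_\bi)^*\otimes_\cH\cR$, so this is equivalent to \eqref{count}. Dually, $T$ has a $\Delta$-flag if and only if \eqref{count} holds with $\oT_\bi$ in place of $T_\bi^\circ$.

Contraction pairs $T_j$ with itself, resp.\ $T_{i,j}$ with $T_{j,i}$, and the traceless tensors form the annihilator of the images of the cups. Moreover $\dim T^\circ_{j,i}=\dim T^\circ_{i,j}$, by the symmetry between $V$ and $W$. Hence $\dim\oT_\bi=\dim T^\circ_\bi$, which proves (i).

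For $S$ of degree $\bj$ we have $\Hom_B(\Delta(S),T)=\Hom_\cH(S,T_\bj^\circ)$ and $\Hom_B(T,\nabla(S))=\Hom_\cH(\oT_\bj,S)$. So $S$ is a summand of the image of $\theta_\bj$ if and only if some composite $\Delta(S)\to T\to\nabla(S)$ is non-zero. The image is graded, so it contains all simple modules if and only if all labels occur in it. Now (ii) follows from Lemma~\ref{summand}.
\end{proof}

\begin{lemma}\label{vis}
\begin{enumerate}
\item[(i)] The empty label is visible, and so is every label contained in a visible one.
\item[(ii)] If a move is available and $\bbl$ is visible for $V'$, then $\bl$ is visible for $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
In degree zero $\theta$ is the identity of $\mk$. For $\bi\le\bj$, the map $\theta_\bj$ factors $\cH_\bi$-linearly through $\mathrm{id}\otimes\theta_\bi:T_{\bj-\bi}\otimes T_\bi^\circ\to T_{\bj-\bi}\otimes\oT_\bi$. So (i) follows from (R1).

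For (ii), note that $L^{\otimes h}\circ T^\circ(V')\subset T^\circ(V)$. The cups of $V$ and of $V'$ differ by terms with a factor in $L^\vee$. Hence the projection onto the summand $L^{\otimes h}\circ T(V')$ induces a map $\oT(V)\to L^{\otimes h}\circ\oT(V')$. Composing $\theta$ with these two maps gives the map induced from $\theta$ for $V'$. Now apply (R2).
\end{proof}

\section{Koszul homology}\label{S2}

\subsection{The complex}

\subsubsection{}\label{Kos}
In (O) and (P), let $P(E)=\Sym(V^*\otimes E)$ be the algebra of functions on the super space of linear maps $w:E\to V$. The Gram entries $\langle we,we'\rangle$ define a map $U(E)\to P(E)$, where $U(E)=\Sym^2E$ in (O) and $U(E)=\Pi\,\Sym^2E$ in (P). In (G) and (Q), $w$ is a pair of $C$-linear maps $E^+\to V$ and $E^-\to W$, and we take
$$P(E)=\Sym(W\otimes_CE^+\,\oplus\,E^-\otimes_CV),\qquad U(E)=E^-\otimes_CE^+.$$
Let $K(V,E)=P(E)\otimes\Lambda^\bullet U(E)$ be the Koszul complex, and let $H_i(V)$ be its homology, as a functor of $E$.

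In degrees at most $\br$ we have $H_i(V)=\mathrm{Tor}_i^{\Sym U}(P,\mk)$. The functors $P$ and $H_0(V)$ correspond to the modules $T_\bj^*$ and $(T_\bj^\circ)^*$. By semisimplicity, $P\to H_0(V)$ has a natural section in these degrees. It yields a minimal free cover
\begin{equation}\label{cover}
\Sym(U)\otimes H_0(V)\twoheadrightarrow P,
\end{equation}
and $H_1(V)$ is the space of minimal generators of the kernel.

\begin{lemma}\label{H1}
Let $V\ne0$. Then $T^\br$ is tilting if and only if $H_1(V)$ vanishes in all degrees at most $\br$.
\end{lemma}
\begin{proof}
The functor $U$ has degree $2$, resp.\ $(1,1)$. So $H_1(V)$ vanishes on $J(\br)$ if and only if \eqref{cover} is bijective there. By comparing multilinear parts, we see that this is equivalent to \eqref{count}.

It remains to show that vanishing on $J(\br)$ implies vanishing on $J(r-1)$, resp.\ $J(r-1,s)$. The other entry is handled by symmetry. The part of $K(V,C\oplus E')$ of degree one in $C$ has the subcomplex $V^*\otimes K(V,E')$. The quotient is $U_{12}\otimes K(V,E')$, shifted by one, where $U_{12}$ is the part of $U(C\oplus E')$ of degree one in $C$. This gives an exact sequence
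$$U_{12}\otimes H_1(V)(E')\to V^*\otimes H_1(V)(E')\to H_1(V)(C\oplus E').$$
If the degree in $E'$ lies in $J(r-1)$, resp.\ $J(r-1,s)$, the outer terms involve $H_1(V)$ only in degrees in $J(\br)$. Hence the middle term vanishes.
\end{proof}

\subsection{Vanishing}

\begin{ddef}
A label is \emph{critical} for $V$ if the following holds.
\begin{enumerate}
\item[(O)] $\lambda$ has two boxes whose sum is $(m+2,2n+3)$.
\item[(P)] $\lambda$ has a box $(a,b)$ with $a+b=n+3$ and $b\ge2$.
\item[(G)] Some box of $\lambda$ and some box of $\mu$ have sum $(m+2,n+2)$.
\item[(Q)] $\lambda_a\ge k$ and $\mu_{a'}\ge k$ for some $a,a',k\ge1$ with $a+a'+k=n+3$.
\end{enumerate}
\end{ddef}

\begin{thm}\label{van}
Every label which occurs in $H_i(V)$ for some $i>0$ is critical.
\end{thm}

The proof is an induction which uses the following construction.

\subsubsection{}\label{setup}
Fix a label $\bl$ and one of the moves in the table below, with $h\ge1$. Let $E_1$ be the corresponding line and put $E=E_1\oplus E'$. Then $P(E)=D\otimes P(E')$, where $D=P(E_1)$ is the tensor product of a polynomial ring $A$ in $d$ variables with a finite dimensional exterior algebra. Splitting by the degree in $E_1$ gives
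$$U(E)=U_{11}\oplus U_{12}\oplus U(E').$$
The space $U_{11}$ is zero, except for the row move in (O), where it is spanned by one even element $f$. The table lists $d$ and the label of $\Lambda^iU_{12}$ as a functor of $E'$, and it defines a number $\ell$.
$$\begin{array}{l|c|c|c}
\text{move}&d&\Lambda^iU_{12}&\ell\\\hline
\text{(O), row}&m&(1^i)&\lambda_1^t\\
\text{(O), column}&2n&(i)&\lambda_1-1\\
\text{(P), column}&n&(1^i)&\lambda_2^t\\
\text{(G), row}&m&(\varnothing,(1^i))&\mu_1^t\\
\text{(G), column}&n&(\varnothing,(i))&\mu_1\\
\text{(Q), row}&n&(\varnothing,(i))&\mu_1
\end{array}$$
Let $\cK$ be the $\bbl$-component of the functor $E'\mapsto K(V,E_1\oplus E')$, evaluated on a fixed large $E'$. The degree in $E_1$ is \emph{not} bounded, so $\cK$ is a bounded complex of finitely generated free $A$-modules. Only the degree in $E'$ is subject to the restriction on $p$.

\begin{lemma}\label{key}
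Assume that no label contained in $\bbl$ occurs in $H_{>0}(V)$ or, if the move is available, in $H_{>0}(V')$. If $\ell\le d$, then $H_{>0}(\cK)=0$ and the $A$-module $H_0(\cK)$ has projective dimension at most $\ell$. In particular, $\bl$ does not occur in $H_{>0}(V)$.
\end{lemma}
\begin{proof}
Filter $\cK$ by the degree in $\Lambda^\bullet(U_{11}\oplus U_{12})$. By (R1) and the assumption on $V$, its surjection onto
$$\bigl(D\otimes\Lambda^\bullet(U_{11}\oplus U_{12})\otimes H_0(V)(E')\bigr)^{\bbl}$$
is a quasi-isomorphism. The latter complex consists of free $A$-modules. By (R1) and the table, it is concentrated in homological degrees $0,\dots,\ell$. By \ref{depth}, it now suffices to show that $H_{>0}(\cK)$ vanishes after localisation at each closed point $u_0\ne0$ of $\mathrm{Spec}\,A$.

Such a point is an even embedding $E_1\to V$. Let $L$ be its image, and let $u:E_1\to V\otimes D$ be the tautological map. If $L$ is not isotropic, which happens only for the row move in (O), then $f=\langle u,u\rangle$ becomes a unit and the localised complex is exact.

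Otherwise the move is available, and we decompose $V$ as in \ref{moves}. Let $\overline D$ be the localisation of $D$ at $u_0$, divided by $f$ if $U_{11}\ne0$. The element $f$ is a non-zero divisor, because its reduction modulo the odd variables is a non-zero element of the domain $A$. So we may replace the localised complex by the $\bbl$-component of the Koszul complex of $U_{12}\oplus U(E')$ over $\overline D\otimes P(E')$.

There is $g\in\GG(\overline D)$ with $gu_0=u$. In (G) and (Q), let $g$ be the identity on $V'$. It is invertible because it reduces to the identity at $u_0$. In (O) and (P), view $u_0$ and $u$ as vectors. We have $\langle u,u\rangle=0$ in $\overline D$, and there is $v\in L^\vee\otimes\overline D$ with $\langle u,v\rangle=1$. Let $g$ send the vector of $L^\vee$ dual to $u_0$ to $v$, and each $x\in V'$ to $x-v\langle u,x\rangle$. This map preserves the form.

The substitution $w\mapsto gw$ is an automorphism of $\overline D\otimes P(E')$ which is natural in $E'$. It fixes the Gram entries in $U(E')$. It turns those in $U_{12}$ into the pairings of $w$ with $u_0$, which are the coordinates of $w$ along $L^\vee$. These form part of a set of free generators of $P(E')$, so we can eliminate them. The localised complex is therefore quasi-isomorphic to
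\begin{equation}\label{local}
\overline D\otimes\bigl(P_L(E')\otimes K(V',E')\bigr)^{\bbl},
\end{equation}
where $P_L$ is the algebra generated by the coordinates of $w$ along $L$. By (R1) and the assumption on $V'$, this has no higher homology. Finally, the claim about $\bl$ follows from $H_{>0}(\cK)=0$ and (R2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{van}]
We use induction on the number of boxes, for all $V$ at once. Let $\bl$ be non-critical. If it has an empty partition as a component, then $\Lambda^{>0}U$ does not contribute in its degree and we are done. Otherwise there is a move with $\ell\le d$:
\begin{enumerate}
\item[(O)] The boxes $(m+1,1)$ and $(1,2n+2)$ do not both lie in $\lambda$, so $\lambda_1^t\le m$ or $\lambda_1-1\le2n$.
\item[(P)] We have $(n+1,2)\notin\lambda$, so $\lambda_2^t\le n$.
\item[(G)] We have $(m+1,1)\notin\mu$ or $(1,n+1)\notin\lambda$. Use the row move on $\lambda$, resp.\ the column move on $\mu$.
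\item[(Q)] We have $\mu_1\le n$ or $\lambda_1\le n$. Use the move on $\lambda$, resp.\ on $\mu$.
\end{enumerate}
Labels contained in a non-critical label are non-critical. If the move is available, then $\bbl$ is non-critical for $V'$. Indeed, boxes showing that $\bbl$ is critical for $V'$, shifted by one row or column, would show that $\bl$ is critical for $V$. So the induction hypothesis provides the assumptions of Lemma~\ref{key}, and that lemma concludes the proof.
\end{proof}

A strict inequality $\ell<d$ gives more. This is needed only in \ref{SQ} and Section~\ref{S4}.

\begin{lemma}\label{gen}
Let $\bl$ be non-critical, and take a move as in \ref{setup} with $\ell<d$. Then the move is available, and the $\GG$-module $T^\circ(V)^\bl$ is generated by $Z:=(L^{\otimes h}\circ T^\circ(V'))^\bl$.
\end{lemma}
\begin{proof}
We have $d\ge1$, and $d\ge2$ for the row move in (O), so the move is available. Let $M\subset H_0(V)^\bl$ be the annihilator of the $\GG$-module generated by $Z$. The group $\GG(\mk)$ is transitive on the (isotropic) embeddings $u_0:E_1\to V$ together with decompositions as in \ref{moves}. So $M$ does not depend on these choices.

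Suppose that $M\ne0$. By (R2), the $\bbl$-component of $M(E_1\oplus E')$ is a non-zero $\GG$-submodule $M'$ of $H_0(\cK)$, of degree $h$ in $E_1$. Setting the coordinates along $L^\vee$ to zero gives a map $H_0(V)\to P_L\otimes H_0(V')$. Its component of degree $h$ in $P_L$ kills $M$ by definition, and its components of higher degree kill $M$ by (R2). Hence $\phi(u_0,w)$ vanishes in $(P_L\otimes H_0(V'))(E')$ for every $\phi\in M'$.

In the description \eqref{local} of the localisation at $u_0$, the element $\phi$ becomes $\phi(gu_0,gw)=(g^{-1}\phi)(u_0,w)$. This is zero, since $g^{-1}\phi\in\overline D\otimes M'$. The localisations at non-isotropic points vanish altogether. Thus $AM'$ is a non-zero submodule of $H_0(\cK)$ supported at the origin. But $H_0(\cK)$ has projective dimension less than $d$, by Theorem~\ref{van} and Lemma~\ref{key}. This contradicts \ref{depth}.
\end{proof}

\subsection{Non-vanishing}

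\begin{lemma}\label{lift}
If a move is available and $\bbl$ occurs in $H_1(V')$, then $\bl$ occurs in $H_1(V)$. Furthermore, $H_1(0)=U$.
\end{lemma}
\begin{proof}
Give weight $1$ to the coordinates along $L$, weight $-1$ to those along $L^\vee$, and weight $0$ to the other coordinates and to $U$. The differential preserves weights. In the summand of weight $h$, the monomials containing a coordinate along $L^\vee$ span a subcomplex. They contain more than $h$ coordinates along $L$, so $\bl$ does not occur in this subcomplex. The quotient is the tensor product of $K(V',E)$ with the part of $P_L(E)$ of degree $h$. The first claim now follows from (R2). The second holds because $K(0,E)=\Lambda^\bullet U(E)$ has zero differential.
\end{proof}

\begin{lemma}\label{ber}
\begin{enumerate}
\item[(i)] In \textup{(O)}, if $r\ge m+2n+2$, then $H_1(V)$ is non-zero in some degree at most $m+2n+2$.
\item[(ii)] In \textup{(Q)}, if $r,s\ge n+1$, then some label $((i),(j))$ with $i,j\le n+1$ occurs in $H_1(V)$.
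\end{enumerate}
\end{lemma}
\begin{proof}
Take $E=\mk^{1|1}$, resp.\ $E=(C,C)$. In both cases $U(E)$ has dimension $(1|1)$. Let $\xi$ span its odd part. Let $\omega\in P(E)$ be the product of all odd variables, which has degree $m+2n$, resp.\ $(n,n)$. Each monomial of the image of $\xi$ in $P(E)$ is an even variable times an odd one. Hence $\xi\omega=0$ and $\omega\notin\xi P(E)$. On a free $\Sym(U(E))$-module, however, the kernel and image of $\xi$ agree. So \eqref{cover} is not injective in degree $m+2n+2$, resp.\ $(n+1,n+1)$. This gives (i). It also gives (ii), because a simple functor is non-zero on $(C,C)$ only if both of its partitions have at most one row.
\end{proof}

\section{Ringel duality for the diagram algebras}\label{S3}

In the theorems of this section we assume $V\ne0$. Whenever $T^\br$ is a complete tilting module, Lemma~\ref{res} shows that $\cS_\br(V)^\op$ is a Ringel dual of $B$.

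\subsection{The Brauer algebra}

\begin{thm}\label{ThmO}
Let $V$ have dimension $(m|2n)$ and an even form, put $\delta=m-2n$, and assume $p=0$ or $p>r$.
\begin{enumerate}
\item[(i)] For $m\ge1$, the $\cB_r^\cc(\delta)$-module $T^r$ is tilting if and only if $r\le m+2n+1$. For $m=0$, it is tilting if and only if $r\le n+1$.
\item[(ii)] It is a complete tilting module if and only if $r\le\min(m+2n+1,\,m+n+mn)$. In that case $\cS_r(V)$ is a Ringel dual of $\cB^\cc_r(\delta)$.
\end{enumerate}
\end{thm}

The proof requires an estimate and three direct computations.

\begin{lemma}\label{size}
If $\lambda$ has two boxes with a given sum, they can be chosen as $(a,b)$ and $(a',b')$ with $a\le a'$ and $b\ge b'$. If both inequalities are strict, then $|\lambda|\ge a+a'+b+b'-3$.
\end{lemma}
\begin{proof}
If $a\le a'$ and $b<b'$, use $(a,b')$ and $(a',b)$ instead. In the strict case $b\ge2$, so
$$|\lambda|\ge ab+(a'-a)b'\ge b+b'+2(a-1)+(a'-a-1).\qedhere$$
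\end{proof}

\begin{lemma}\label{small}
The following labels are visible in case \textup{(O)}:
\begin{enumerate}
\item[(i)] $(1^j)$, if $j\le m$;
\item[(ii)] $(j)$, if $m=1$ and $j\le2n+1$;
\item[(iii)] $(3,2)$, if $\dim V=(2|2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Caps and cups are symmetric, so $\theta$ is bijective on the component $\Lambda^jV\ne0$. This gives (i).

For (ii), column moves and Lemma~\ref{vis} reduce us to $j=2n+1$. Identify the $(k)$-component of $T_k$ with $\Sym^kV$. Cups and caps become multiplication $X$ by the invariant quadric and the Laplacian $Y$. We normalise them so that $[Y,X]=2k+\delta$ on $\Sym^kV$. By induction on $k$, the eigenvalues of $YX$ on $\Sym^kV$ are among the numbers $i(2k+\delta+2-2i)$ with $1\le i\le k/2+1$. For $k=2n-1$ these are $i(2n+1-2i)$ with $1\le i\le n$, and they are non-zero in $\mk$. So $\Sym^{2n+1}V=\mathrm{im}\,X\oplus\ker Y$. The second summand has dimension $\dim\Sym^{2n+1}V-\dim\Sym^{2n-1}V=1$.

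For (iii), take an orthonormal basis $x_1,x_2$ of $V_{\bar0}$ and a symplectic basis $y_1,y_2$ of $V_{\bar1}$. Consider the words with an odd number of each $x_i$ and with one more $y_1$ than $y_2$. They span a direct summand $M=M_3\oplus M_5$ of the $\cB_5^\cc(0)$-module $T^5$, where $M_3\simeq\mk\SG_3$. The space $M_5$ is spanned by the permutations of
$$x_1^3x_2y_1,\qquad x_1x_2^3y_1,\qquad x_1x_2y_1^2y_2.$$
By the Pieri rule, $(3,2)$ has multiplicity $1+1+2=4$ in $M_5$, and multiplicity $3$ in $I=\mathrm{Ind}_{\SG_3\times\SG_2}^{\SG_5}(M_3\otimes\mk)$.

Let $I\to M_5\to I$ be the maps given by all cups and all caps. A cap and a cup sharing two end points contribute $\delta=0$ to the composite. If they share one end point they contribute a transposition. If they are disjoint they contribute nothing, since $M$ vanishes in degree $1$. So the composite is $\Omega_5-\Omega_3-1$, where $\Omega_k$ is the sum of the transpositions in $\SG_k$ and $\Omega_3$ acts through $M_3$; compare \cite{DWH}. The content sums of $(3,2)$, $(3)$ and $(2,1)$ are $2$, $3$ and $0$. Hence the eigenvalues on $I^{(3,2)}$ are $-2$ and $1$. Therefore $M_5^{(3,2)}$ is the direct sum of the image of the cups and one traceless copy of the simple module.
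\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmO}]
(i) Let $\lambda$ be critical, with boxes chosen as in Lemma~\ref{size}. As $b+b'=2n+3$, we have $b\ge n+2>b'$. If $a<a'$, then $|\lambda|\ge m+2n+2$. If $a=a'$, then $m$ is even and $|\lambda|\ge(m/2+1)(n+2)$. This is $n+2$ for $m=0$, and at least $m+2n+2$ for $m\ge2$. So the stated bounds are sufficient, by Theorem~\ref{van} and Lemma~\ref{H1}.

For $m\ge1$ the bound is necessary by Lemma~\ref{ber}(i). For $m=0$, applying $n$ column moves to $(n+2)$ gives the label $(2)$ and the space $0$. So if $r\ge n+2$, then $(n+2)$ occurs in $H_1(V)$ by Lemma~\ref{lift}.

(ii) Suppose that $T^r$ is tilting and $r>m+n+mn$. By (i), we have $r=(m+1)(n+1)$, and $n=0$ or $m\le1$. If $n=0$, then $\Lambda^rV=0$ and $(1^r)$ is not visible. If $m\le1$, then $\Sym^{r-2}V^*$ and $\Sym^rV^*$ have equal dimension. Multiplication by the quadric between them is injective, since $H_1(V)(\mk)$ vanishes in degree $r$. Hence $(r)$ does not occur in $H_0(V)$ and is not visible. In both cases $T^r$ is not complete, by Lemma~\ref{crit}(ii).

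Conversely, let $r\le\min(m+2n+1,m+n+mn)$. Then $T^r$ is tilting by (i). We show that each $\lambda$ with $|\lambda|\le r$ is visible, using Lemmata~\ref{vis} and~\ref{small}.

If $m=1$, then $\lambda_1+\lambda_2\le2n+1$. After $\lambda_2\le n$ column moves we are left with a row of length at most $2(n-\lambda_2)+1$, which is visible.

If $\lambda^t_{n+1}+\lambda^t_{n+2}\le m$, we apply $n$ column moves, stopping if the partition becomes empty, and then $\lambda^t_{n+2}$ row moves. This leaves a column of length at most $m-2\lambda^t_{n+2}$, which is visible.

In the remaining case $m\ne1$, and we have $\lambda^t_{n+1}\ge(m+1)/2$ and $|\lambda|\ge n\lambda^t_{n+1}+m+1$. The bound $|\lambda|\le m+n+mn$ excludes $mn=0$. The bound $|\lambda|\le m+2n+1$ then forces either $m=2$ and $\lambda=(n+2,n+1)$, or $m=3$ and $\lambda=(n+2,n+2)$. Apply $n-1$ column moves, followed by one row move if $m=3$. We arrive at $(3,2)$ in dimension $(2|2)$, or at $(3)$ in dimension $(1|2)$. Both are visible.
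\end{proof}

\subsection{The walled Brauer algebra}
The following replaces the hypothesis $m\ge r+s$ and $n\ge\max(r,s)$ of \cite[Theorem~5.2.1]{Co}.

\begin{thm}\label{ThmG}
Let $\dim V=(m|n)$, and assume $p=0$ or $p>\max(r,s)$.
\begin{enumerate}
\item[(i)] The $\cB^\cc_{r,s}(m-n)$-module $T^{r,s}$ is tilting if and only if
$$r<ab\quad\text{or}\quad s<(m+2-a)(n+2-b),\qquad\text{for all }1\le a\le m+1,\ 1\le b\le n+1.$$
\item[(ii)] It is a complete tilting module if and only if, in addition, $r+s<(m+1)(n+1)$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $a'=m+2-a$ and $b'=n+2-b$. The condition in (i) says that no critical label has degree at most $(r,s)$, so it is sufficient. Suppose it fails for $(a,b)$, and consider the pair of rectangles with corners $(a,b)$ and $(a',b')$. A total of $m$ row moves and $n$ column moves reduces it to $((1),(1))$, and $V$ to $0$. By Lemmata~\ref{lift} and~\ref{H1}, $T^{r,s}$ is not tilting.

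If $|\lambda|+|\mu|<(m+1)(n+1)$, then counting gives $(a,b)$ in the above range with $(a,b)\notin\lambda$ and $(a',b')\notin\mu$. So $(\lambda,\mu)$ can be emptied by at most $m$ row moves and $n$ column moves, and it is visible by Lemma~\ref{vis}.

Now let $r+s\ge(m+1)(n+1)$. Bending strands identifies the linear map $B_{r,s}\to\uEnd(T_{r,s})$ with $\mk\SG_{r+s}\to\uEnd(V^{\otimes(r+s)})$. The latter kills the Young symmetriser of the rectangle with corner $(m+1,n+1)$ in every characteristic, see \cite[\S2.1]{CEKO}. So $T^{r,s}$ is not faithful, and by \ref{Ringel} it is not a complete tilting module.
\end{proof}

\subsection{The periplectic Brauer algebra}

\begin{thm}\label{ThmP}
Let $V$ have dimension $(n|n)$ and an odd form, and assume $p=0$ or $p>r$. If $r\le n+1$, then $T^r$ is a complete tilting module for $\mathcal A^\cc_r$, and $\cS_r(V)$ is a Ringel dual of $\mathcal A_r^\cc$. If $r>n+1$, then $T^r$ is not tilting. In particular, \cite[Conjecture~5.3.1]{Co} is true.
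\end{thm}
\begin{proof}
A critical partition has at least $ab\ge a+b-1=n+2$ boxes. So $T^r$ is tilting for $r\le n+1$, by Theorem~\ref{van} and Lemma~\ref{H1}. If $r\ge n+2$, then $n$ column moves and Lemma~\ref{lift} show that $(n+2)$ occurs in $H_1(V)$.

Row and column moves are both available, and each lowers $n$ by one. A partition with at most $n+1$ boxes can be emptied by at most $n$ moves. Indeed, if it has $n+1\ge2$ boxes, then its first row or its first column has at least two. So it is visible.
\end{proof}

\subsection{The Brauer--Clifford algebra}\label{SQ}

\begin{thm}\label{ThmQ}
Let $V$ have dimension $(n|n)$ and an odd involution, and assume $p=0$ or $p>\max(r,s)$.
\begin{enumerate}
\item[(i)] The $B$-module $T^{r,s}$ is tilting if and only if
$$r<ak+\tbinom a2\quad\text{or}\quad s<a'k+\tbinom{a'}2,\qquad\text{for all }a,a',k\ge1\text{ with }a+a'+k=n+3.$$
\item[(ii)] It is a complete tilting module if and only if, in addition,
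$$r<\tbinom{a+1}2\quad\text{or}\quad s<\tbinom{a'+1}2,\qquad\text{for all }a,a'\ge0\text{ with }a+a'=n+1.$$
\end{enumerate}
\end{thm}
\begin{proof}
A strict partition with $\lambda_a\ge k$ has at least $ak+\binom a2$ boxes, so the condition in (i) is sufficient. Suppose it fails for $(a,a',k)$. By Lemma~\ref{ber}(ii), some $((i),(j))$ with $i,j\le k$ occurs in $H_1$ for the space of dimension $(k-1|k-1)$. Add rows of lengths $k+1,\dots,k+a-1$ to $(i)$ and rows of lengths $k+1,\dots,k+a'-1$ to $(j)$. The resulting label has degree at most $(r,s)$, and it occurs in $H_1(V)$ by Lemma~\ref{lift}. This proves (i).

Under the condition in (ii), every label has at most $n$ rows in total and is therefore visible. For the converse, put $\rho_a=(a,a-1,\dots,1)$. By Lemma~\ref{vis}(i), it suffices to show that $\bl=(\rho_a,\rho_{a'})$ is not visible when $a+a'=n+1$. We use induction on $n$.

If $aa'=0$, then $\bl$ does not occur in tensor space at all, by Sergeev duality. If $a=a'=1$, then $n=1$ and $T^\circ_{1,1}$ has total dimension $2$. It is spanned by the cup and the dotted cup, as $1$ and $q$ have super trace zero. So $\theta=0$ in this degree.

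Otherwise we may assume $a\ge2$ and $a'\ge1$. The label $\bl$ is non-critical, and the move on $\lambda$ has $\ell=a'<n=d$. By Lemma~\ref{gen}, it suffices to show that $\theta(Z)=0$. By induction, $T^\circ(V')^\bbl$ lies in the image of the cups of $V'$. Modulo a cup of $V$, such a cup lies in $L\otimes L^\vee$. Hence $\theta(Z)$ lies in the image of the tensors with more than $h$ factors in $L$. By (R2), $\bl$ does not occur there, so $\theta(Z)=0$.
\end{proof}

\section{Applications to super groups}\label{S4}

\subsection{The orthosymplectic and periplectic super groups}
Let $\Rep^{(r)}\GG$ be the category of subquotients of finite direct sums of copies of $V^{\otimes r}$. Up to a scalar, the parity operator of $V^{\otimes r}$ is the action of an element of $\GG(\mk)$. So $\Rep^{(r)}\GG$ is the category of modules over the image of $\cO[\GG]^*\to\cS_r(V)$.

\begin{thm}\label{ThmRep}
Assume $p=0$ or $p>r$, and one of the following:
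\begin{enumerate}
\item[(O)] $\GG=\mathsf{OSp}(m|2n)$ and $r<\min\bigl(m+2n,\,(\lfloor m/2\rfloor+1)(n+1)\bigr)$;
\item[(P)] $\GG=\mathsf{Pe}(n)$ and $r<n$.
\end{enumerate}
Then $\Rep^{(r)}\GG$ is a highest weight category, Ringel dual to $\cB^\cc_r(m-2n)$, resp.\ $\mathcal A_r^\cc$.
\end{thm}

For $r\ge1$, these ranges contain the ranges $\min(m,n)\ge r$ and $n\ge2r$ of \cite{Co}. For even $m\ge2$ and $n\ge1$, the first condition is simply $r<m+2n$.

\begin{rem}
In \cite[Theorems~4.1.2 and~4.3.2]{Co}, the category $\Rep^{(r)}\GG$ is identified with $\cS_r(V)$-mod for all $r$. Some bound is needed, however. In (P) with $n=r=1$, the algebra $\cS_1(V)=\uEnd(V)$ is simple, whereas $V_{\bar0}$ is a $\GG$-submodule of $V$. We therefore prove the identification directly in the range of Theorem~\ref{ThmRep}, and we do not claim it in the whole range of Section~\ref{S3}.
\end{rem}

\begin{lemma}\label{iso}
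Under the assumptions of Theorem~\ref{ThmRep}, let $N$ be a maximal isotropic graded subspace in \textup{(O)}, and either $V_{\bar0}$ or $V_{\bar1}$ in \textup{(P)}. Then $N^{\otimes j}$ generates the $\GG$-module $T_j^\circ$ for $j\le r$.
\end{lemma}
\begin{proof}
In (O), a partition $\lambda$ with $|\lambda|\le r$ does not contain the box $(\lfloor m/2\rfloor+1,n+1)$. Nor does it contain two boxes, possibly equal, with sum $(m+1,2n+2)$. Indeed, choose them as in Lemma~\ref{size}. If $a=a'$ or $b=b'$, then $\lambda$ contains the excluded box, and otherwise $|\lambda|\ge m+2n$.

These two properties pass from $(\lambda,V)$ to $(\bar\lambda,V')$, and they imply that $\lambda$ is non-critical. For $\lambda\ne\varnothing$ they also provide a move with $\ell<d$. If $m\ge1$, this is because $(m,1)$ and $(1,2n+1)$ do not both lie in $\lambda$. If $m=0$, it is because $\lambda_1\le n$. All choices of $N$ are conjugate, so the claim follows from Lemma~\ref{gen} by induction.

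In (P), the same induction with column moves gives the claim for $V_{\bar1}$. Take dual bases $e_a$ of $V_{\bar0}$ and $f_a$ of $V_{\bar1}$. For $a<n$, the Lie super algebra of $\GG$ contains an element with $e_a\mapsto f_{a+1}$ and $e_{a+1}\mapsto\pm f_a$ which kills the other basis vectors. Applying these elements for $a=j,j-1,\dots,1$ takes $e_1\otimes\cdots\otimes e_j$ to $\pm f_2\otimes\cdots\otimes f_{j+1}$. The latter generates $V_{\bar1}^{\otimes j}$ under $\GL(n)\subset\GG$, so the claim also holds for $V_{\bar0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmRep}]
By Theorems~\ref{ThmO} and~\ref{ThmP} and Lemma~\ref{res}, it suffices to show that $\cO[\GG]^*$ maps onto the super centraliser of the diagrams on $T^j$, for $j\in J(r)$. By induction on $j$, we need only consider endomorphisms which vanish on $T^{j-2}$. They kill the cups and have traceless image, so they lie in $(T_j^\circ\otimes\oT_j^{\,*})^{\SG_j}$.

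Choose $N$ and $N^\vee$ as in Lemma~\ref{iso} and dual to each other. This gives a subgroup $\GL(N)\subset\GG$, and $N^{\otimes j}$ is the space of weight $j$ in $T^j$ for its centre. So the projection $\pi$ onto $N^{\otimes j}$ comes from $\cO[\GG]^*$. The same holds for all of $\uEnd_{\SG_j}(N^{\otimes j})\pi$, because the dual of $\uEnd_{\SG_j}(N^{\otimes j})$ is the space of polynomials of degree $j$ in $\cO[\GL(N)]$.

The form identifies $\oT_j^{\,*}$ with $T_j^\circ$ up to parity, and $\uEnd(N^{\otimes j})\pi$ with $N^{\otimes j}\otimes(N^\vee)^{\otimes j}$. By Lemma~\ref{iso}, this space generates $T_j^\circ\otimes\oT_j^{\,*}$ as a bimodule over $\cO[\GG]^*$. Averaging over $\SG_j$ shows that $\uEnd_{\SG_j}(N^{\otimes j})\pi$ generates the invariants. Hence these lie in the image of $\cO[\GG]^*$.
\end{proof}

\appendix

\section{Tilting modules and depth}\label{App}

\subsection{Tilting modules}

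\subsubsection{}\label{Ringel}
We use the following results of \cite{Ri} on a quasi-hereditary algebra $B$. A module $M$ has a $\nabla$-flag if and only if $\Ext^1(\Delta(S),M)=0$ for all $S$, and dually for $\Delta$-flags. A module with both flags is \emph{tilting}. Each indecomposable tilting module $T(S)$ has a submodule $\Delta(S)$ with $\Delta$-filtered quotient, and a quotient $\nabla(S)$ with $\nabla$-filtered kernel. It contains the simple top of $\Delta(S)$ exactly once as a composition factor. A tilting module $T$ is \emph{complete} if every $T(S)$ is a summand. It is then faithful, and the \emph{Ringel dual} $\End_B(T)^\op$ is quasi-hereditary.

\begin{lemma}\label{summand}
A tilting module $T$ has $T(S)$ as a summand if and only if some composite $\Delta(S)\to T\to\nabla(S)$ is non-zero.
\end{lemma}
\begin{proof}
This is standard. The composite $\Delta(S)\to T(S)\to\nabla(S)$ is non-zero, which gives one direction. Conversely, by the vanishing of $\Ext^1$, the two given maps extend and lift to maps $T(S)\to T\to T(S)$. Their composite is non-zero on the composition factor of multiplicity one. So it is not nilpotent, and hence it is invertible.
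\end{proof}

\subsection{Depth}

\subsubsection{}\label{depth}
Let $A$ be a polynomial ring in $d$ variables. Consider a complex $0\to F_\ell\to\cdots\to F_0$ of finitely generated free $A$-modules with $\ell\le d$. The acyclicity lemma \cite[Lemme~I.1.8]{PS} states that if its homology in positive degrees is supported at the origin, then that homology is zero. By the Auslander--Buchsbaum formula, a finitely generated $A$-module of projective dimension less than $d$ has no non-zero submodule supported at the origin.

\end{document}
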